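\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\dSt}{\mathbf{dSt}}
\newcommand{\iso}{\mathrm{isot}}
\newcommand{\Lag}{\mathsf{Lag}}
\newcommand{\Symp}{\mathsf{Symp}}
\newcommand{\Span}{\mathsf{Span}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tfib}{tfib}
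\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short construction of the $2$-category of Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of the theorem of Amorim and Ben-Bassat that the Lagrangians in a shifted symplectic derived stack form a weak $2$-category. The proof rests on one criterion: an isotropic correspondence between two Lagrangians is Lagrangian exactly when it puts the relative tangent complexes of its two legs in duality. This condition is vacuous for identities, associators and unitors, it is preserved by base change, and it passes to composites by a dimension count. The coherence axioms follow from the universal property of fiber products. We need neither triple Lagrangian intersections nor a model of $(\infty,m)$-categories for $m>1$.
\end{abstract}

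\maketitle
\tableofcontents

\section{Introduction}

Weinstein \cite{W} proposed to treat Lagrangian correspondences as the morphisms between symplectic manifolds. They compose by fiber product, and for manifolds this only works under a transversality assumption. The assumption disappears in the shifted symplectic geometry of Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}, where Calaque \cite{Cal} showed that Lagrangian correspondences always compose. Furthermore, two Lagrangians in an $n$-shifted symplectic stack meet in an $(n-1)$-shifted symplectic stack, so there are correspondences between Lagrangians, and correspondences between those. Amorim and Ben-Bassat organized them as follows \cite[Theorems 1.1 and 4.11]{AB}.

\begin{thm}\label{thm:main}
Let $S$ be an $n$-shifted symplectic derived stack. There is a weak $2$-category (a bicategory) $\Lag(S)$ in which
\begin{enumerate}
\item the objects are the Lagrangians in $S$;
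\item the $1$-morphisms from $X_0$ to $X_1$ are the Lagrangians in the $(n-1)$-shifted symplectic stack $X_{01}=X_0\times_S X_1$;
\item the $2$-morphisms from $N_0$ to $N_1$ are the Lagrangians in the $(n-2)$-shifted symplectic stack $N_{01}=N_0\times_{X_{01}}N_1$, up to Lagrangeomorphism.
\end{enumerate}
All three compositions are given by fiber products, and the identities by diagonals.
\end{thm}

Our purpose is to give a short and complete proof of this theorem. There are two things to show: the compositions of isotropic structures are coherent, and they preserve non-degeneracy.

In \cite{AB} each composition is induced by an auxiliary Lagrangian, obtained from the triple intersection theorem of \cite{B}, and each axiom requires a comparison of homotopies of closed forms. Calaque, Haugseng and Scheimbauer \cite{CHS} later proved a much stronger result. They construct a symmetric monoidal $(\infty,m)$-category of iterated Lagrangian correspondences for every $m$, and Theorem \ref{thm:main} corresponds to the morphisms from the point to $S$ for $m=3$. They obtain coherence from Haugseng's iterated Segal spaces of spans \cite{H}, and develop a theory of non-degenerate multiple spans to cut out a subobject. That method is generalized in \cite{BCS}, and \cite{GHS} gives another model for iterated spans. The closest setup to ours is that of Park and You \cite[Section 1]{PY}. They describe isotropic maps to $S$ as stacks over a single stack $S^{\iso}$, and define an $(\infty,1)$-category of Lagrangians inside the correspondences over it. For the preservation of non-degeneracy they refer to \cite{B,AB,CHS}.

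We also work over $S^{\iso}$, which is a form of Haugseng's idea of working over the stack of closed forms. Coherence then needs only the argument that B\'enabou \cite{Be} used for ordinary spans. Our contribution is the treatment of non-degeneracy. We attach to every isotropic span $X_0\leftarrow N\to X_1$ over $S$ a natural pairing
\[
\beta:\bT_{N/X_0}\otimes\bT_{N/X_1}\longrightarrow \cO_N[n-2].
\]
When the $X_i$ are Lagrangian, $N$ is Lagrangian in $X_{01}$ if and only if $\beta$ is non-degenerate. The two complexes being paired involve only the legs of the span, and this has three consequences.
\begin{itemize}
\item[1)] They vanish when the legs are equivalences. So there is nothing to check for identities, associators, unitors or graphs of equivalences.
\item[2)] For a composite span they are extensions of those of the factors. This handles the composition of $1$-morphisms and the vertical composition of $2$-morphisms.
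\item[3)] They are unchanged by base change. This handles whiskering, and hence horizontal composition.
\end{itemize}
It matters that $\beta$ is also defined for degenerate spans. Passing through such spans, we obtain every compatibility needed in 2) and 3) from the naturality of $\beta$ on cohomology, and never have to compute the isotropic structure of a composite.

For a Lagrangian correspondence between two symplectic stacks the duality of the legs is known. It is pointed out in \cite[Section 5.3]{AB}, with thanks to Brav, in connection with the charts of \cite{BBBJ}. Its topological model is the duality between the two ends of a cobordism, as in Wall's Poincar\'e triads \cite{Wall}, from which we take our terminology.

The other theorems of \cite{AB} add structure to the bicategory of Theorem \ref{thm:main}, and we do not reprove them. They include the monoidal structure when $S$ is a point, and the linearization by perverse sheaves, which is conditional there on a conjecture of Joyce (see \cite{DHKSV} for the present status of that conjecture).

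The article has three further sections. Section \ref{sec:iso} translates isotropic structures into spans. Section \ref{sec:dual} introduces the pairing and proves the criterion and the composition result. Section \ref{sec:cat} constructs a bicategory of spans and finds $\Lag(S)$ inside it.

\section{Isotropic structures and spans}\label{sec:iso}

\subsection{Background on shifted symplectic geometry}\

Let $\dSt$ be the $\infty$-category of derived stacks over a field $k$ of characteristic zero, and let $\bullet$ be its terminal object. Diagrams and limits in an $\infty$-category are meant in the homotopy coherent sense. An \emph{Artin stack} is a derived Artin stack locally of finite presentation over $k$. Artin stacks are closed under fiber products and have perfect tangent complexes. Relative tangent complexes are stable under base change, and maps $Y\to Y'\to Y''$ give an exact triangle
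\[
\bT_{Y/Y'}\longrightarrow\bT_{Y/Y''}\longrightarrow\bT_{Y'/Y''}\longrightarrow .
\]
Here and below we omit pullbacks from the notation.

A pairing $E\otimes F\to\cO_Y[m]$ of perfect complexes is \emph{non-degenerate} if the map $E\to F^\vee[m]$ is an equivalence. By Nakayama's lemma, this holds if and only if the induced pairing on cohomology is non-degenerate at every field-valued point of $Y$.

We use the following from \cite[Sections 1.2 and 2.2]{PTVV}. There are derived stacks $\cA_n$, pointed by the zero form, with $\Omega\cA_n\simeq\cA_{n-1}$, such that $\Map(Y,\cA_n)$ is the space of $n$-shifted closed $2$-forms on $Y$. For Artin $Y$, taking the underlying bilinear form gives a pointed map
\begin{equation}\label{eq:underlying}
\Map(Y,\cA_n)\longrightarrow\Map(\bT_Y\otimes\bT_Y,\cO_Y[n]),
\end{equation}
which is natural in $Y$ and compatible with looping.

\begin{defn}
An \emph{$n$-presymplectic stack} is an Artin stack $S$ with a map $\omega:S\to\cA_n$. It is \emph{$n$-shifted symplectic} if the underlying bilinear form is non-degenerate.

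An \emph{isotropic structure} on a map $f:X\to S$ of Artin stacks is a path $h$ from $0$ to $f^*\omega$. The restriction of $f^*\omega$ to $\bT_{X/S}\otimes\bT_X$ then has two null-homotopies, one from $h$ and one from the null-homotopy of $\bT_{X/S}\to\bT_S$. Their difference is a pairing
\[
\theta_X:\bT_{X/S}\otimes\bT_X\longrightarrow\cO_X[n-1].
\]
If $S$ is symplectic, we call $X$ \emph{Lagrangian} when $\theta_X$ is non-degenerate, that is, when the adjoint map $\bT_X\to\bL_{X/S}[n-1]$ is an equivalence.
\end{defn}

Isotropic structures $h_0,h_1$ on $X_0,X_1\to S$ give a map of cospans
\begin{equation}\label{eq:cospans}
(X_0\to S\leftarrow X_1)\longrightarrow(\bullet\to\cA_n\leftarrow\bullet).
\end{equation}
Its limit is a form $\omega_{01}:X_{01}\to\Omega\cA_n\simeq\cA_{n-1}$, namely the loop made of $h_0$ and $h_1$. If $S$ is symplectic and both $X_i$ are Lagrangian, then $\omega_{01}$ is symplectic \cite[Theorem 2.9]{PTVV}. These are the symplectic structures in the statement of Theorem \ref{thm:main}.

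\subsection{The stack of isotropic maps}\

For an $n$-presymplectic stack $S$ we set, as in \cite{PY},
\[
S^{\iso}=S\times_{\cA_n}\bullet,\qquad \cC_S=\dSt_{/S^{\iso}}.
\]
An Artin stack in $\cC_S$ is thus the same as an Artin stack with an isotropic map to $S$. The stack $S^{\iso}$ need not be Artin. The $\infty$-category $\cC_S$ has finite limits, and the forgetful functor to $\dSt$ preserves pullbacks and detects equivalences.

\begin{lem}\label{lem:iso}
For Artin stacks $X_0,X_1$ in $\cC_S$ there is an equivalence
\[
X_{01}^{\iso}\simeq X_0\times_{S^{\iso}}X_1,
\]
natural in $X_0$ and $X_1$. Hence $\cC_{X_{01}}$ is the $\infty$-category of spans from $X_0$ to $X_1$ in $\cC_S$.
\end{lem}

\begin{proof}
The termwise fiber of \eqref{eq:cospans} over the base point is $X_0\to S^{\iso}\leftarrow X_1$. Since limits commute, the limit of this cospan is the fiber of $\omega_{01}$. That limit is the product of $X_0$ and $X_1$ in $\cC_S$, and a span is an object over the product.
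\end{proof}

In terms of paths, the lemma says that a homotopy on $N$ between $h_0$ and $h_1$ is the same as a null-homotopy on $N$ of the loop $\omega_{01}$.

\begin{defn}
An \emph{isotropic span over $S$} is a span $X_0\leftarrow N\to X_1$ of Artin stacks in $\cC_S$. A \emph{morphism} from an isotropic span over $S'$ to one over $S$ consists of a map $S'\to S$ over $\cA_n$, which induces a functor $\cC_{S'}\to\cC_S$, and a commutative diagram in $\cC_S$
\[
\xymatrix@R=1.3pc{X_0'\ar[d]&N'\ar[l]\ar[r]\ar[d]&X_1'\ar[d]\\ X_0&N\ar[l]\ar[r]&X_1.}
\]
No non-degeneracy is required of any of these stacks.
\end{defn}

\section{Duality between the legs of a span}\label{sec:dual}

\subsection{The pairing}\

We only need the pairing pointwise. Let $X_0\leftarrow N\to X_1$ be an isotropic span over an $n$-presymplectic stack $S$, and let $x$ be a point of $N$ with values in a field $K$. We write $V_Y$ and $V_{Y/Y'}$ for the fibers of $\bT_Y$ and $\bT_{Y/Y'}$ at the image of $x$. We write $H_{Y/Y'}$ for the total cohomology of $V_{Y/Y'}$, a finite-dimensional graded vector space. Index the square of tangent complexes by
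\[
V_{00}=V_N,\qquad V_{10}=V_{X_0},\qquad V_{01}=V_{X_1},\qquad V_{11}=V_S .
\]

The span lies over $S^{\iso}$, so the restriction of $\omega$ to the diagram $X_0\leftarrow N\to X_1$ comes with a null-homotopy. By \eqref{eq:underlying} we get a map $V_{11}^{\otimes2}\to K[n]$ with a null-homotopy on the pushout of $V_{10}^{\otimes 2}\leftarrow V_{00}^{\otimes 2}\to V_{01}^{\otimes 2}$. This is a map to $K[n]$ from the total cofiber of the square $(V_{ij}\otimes V_{ij})$. The total cofiber of a square is its total fiber shifted by $2$, so we have obtained a map
\[
\lambda:\tfib(V_{ij}\otimes V_{ij})\longrightarrow K[n-2].
\]

\begin{defn}
The \emph{pairing of the span at $x$} is the composite
\[
\beta:\ V_{N/X_0}\otimes V_{N/X_1}\simeq\tfib(V_{i0}\otimes V_{0j})\longrightarrow\tfib(V_{ij}\otimes V_{ij})\xrightarrow{\ \lambda\ }K[n-2],
\]
where the middle arrow is induced by $V_{i0}\to V_{ij}$ and $V_{0j}\to V_{ij}$. We call the span \emph{Poincar\'e} if $\beta$ is non-degenerate at every field-valued point of $N$.
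\end{defn}

\begin{lem}\label{lem:natural}
Isotropic spans have the following properties.
\begin{itemize}
\item[\textbf{(a)}] A span whose legs are both equivalences is Poincar\'e.
\item[\textbf{(b)}] Consider a morphism of isotropic spans, a point $x'$ of $N'$ and its image $x$ in $N$. The induced maps $\varphi_i:H_{N'/X_i'}\to H_{N/X_i}$ satisfy
\[
\beta'(u,v)=\beta(\varphi_0u,\varphi_1v).
\]
In particular, if $\varphi_0$ and $\varphi_1$ are bijective, then $\beta'$ is non-degenerate at $x'$ if and only if $\beta$ is non-degenerate at $x$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) both complexes vanish. In (b) the morphism is a map of squares of stacks along which the form and its null-homotopy pull back. So $\lambda$ pulls back to $\lambda'$. The other two arrows in the definition of $\beta$ are natural in the square $(V_{ij})$.
\end{proof}

\subsection{Lagrangians and Lagrangeomorphisms}\

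The next proof contains the only computation with forms in our argument.

\begin{prop}\label{prop:criterion}
Let $X_0$ and $X_1$ be Lagrangians in an $n$-shifted symplectic stack $S$. An isotropic span $X_0\leftarrow N\to X_1$ is Poincar\'e if and only if the corresponding isotropic map $N\to X_{01}$ is Lagrangian.
\end{prop}

\begin{proof}
Fix a field-valued point of $N$. Represent $(V_{ij})$ by a strictly commutative square of complexes in which the maps
\[
V_{X_i}\longrightarrow V_S\qquad\text{and}\qquad V_N\longrightarrow V_{X_0}\times_{V_S}V_{X_1}
\]
are surjective. To do so, rectify the square \cite[Proposition 1.3.4.25]{HA} and factor these maps in turn as a quasi-isomorphism followed by a surjection. The strict fiber product now represents $V_{X_{01}}$, and the kernels
\[
E_i=\ker(V_N\to V_{X_i}),\qquad E=E_0\cap E_1,\qquad R=\ker(V_{X_1}\to V_S)
\]
represent $V_{N/X_i}$, $V_{N/X_{01}}$ and $V_{X_1/S}$. There are short exact sequences
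\begin{equation}\label{eq:ses}
0\to E\to E_0\to R\to0,\qquad 0\to E_1\to V_N\to V_{X_1}\to0 .
\end{equation}

Since $K$ is a field, $\lambda$ is represented by a chain map on the total complex of $(V_{ij}\otimes V_{ij})$. Its components are bilinear forms $\omega,h_0,h_1,\eta$ on $V_S,V_{X_0},V_{X_1},V_N$ with
\[
d\omega=0,\qquad dh_0=\omega,\qquad dh_1=\omega,\qquad d\eta=h_1-h_0 .
\]
The $h_i$ represent the isotropic structures of the $X_i$, and $\eta$ represents the homotopy between them on $N$. So $h_1-h_0$ represents the loop $\omega_{01}$, and $\eta$ represents the isotropic structure of $N\to X_{01}$. On strict kernels the canonical null-homotopies are zero. Hence, up to sign, our three pairings are restrictions:
\[
\theta_N=\eta|_{E\otimes V_N},\qquad \beta=\eta|_{E_0\otimes E_1},\qquad \theta_{X_1}=h_1|_{R\otimes V_{X_1}} .
\]

They map the long exact sequence of the first sequence in \eqref{eq:ses} to the dual of that of the second:
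\[
\xymatrix{
H(E)\ar[r]\ar[d]_{\theta_N}&H(E_0)\ar[r]\ar[d]_{\beta}&H(R)\ar[r]^{\partial}\ar[d]_{\theta_{X_1}}&H(E)\ar[d]_{\theta_N}\\
H(V_N)^\vee\ar[r]&H(E_1)^\vee\ar[r]^{\partial^\vee}&H(V_{X_1})^\vee\ar[r]&H(V_N)^\vee .
}
\]
We check that the squares commute up to sign. For the first this is clear. For homogeneous $v\in E_0$ and $w\in V_N$ we have $h_0(v,w)=0$, and therefore
\[
\pm\,\eta(dv,w)\pm\eta(v,dw)=h_1(v,w),
\]
with signs depending only on degrees. Taking $v$ to be a cocycle and $w$ a lift of a cocycle of $V_{X_1}$ gives the second square. Taking $w$ to be a cocycle and $v$ a lift of a cocycle of $R$ gives the third.

As $X_1$ is Lagrangian, $\theta_{X_1}$ is bijective. By the five lemma, $\beta$ is bijective if and only if $\theta_N$ is.
\end{proof}

A \emph{Lagrangeomorphism} between Lagrangians $X_0$ and $X_1$ in $S$ is an equivalence $\phi:X_0\to X_1$ over $S$ with a Lagrangian structure on its graph $X_0\to X_{01}$ \cite[Definition 3.2]{AB}.

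\begin{cor}\label{cor:lagrangeo}
Two Lagrangians in $S$ are Lagrangeomorphic if and only if they are equivalent in $\cC_S$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:iso}, a Lagrangeomorphism gives a span in $\cC_S$ whose legs have underlying maps $\mathrm{id}$ and $\phi$. Both legs are then equivalences in $\cC_S$. Conversely, an equivalence $\phi$ in $\cC_S$ gives the span $X_0\xleftarrow{\mathrm{id}}X_0\xrightarrow{\phi}X_1$, that is, an isotropic structure on its graph. This is Lagrangian by Lemma \ref{lem:natural}(a) and Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Composition}\

\begin{prop}\label{prop:compose}
Let $X_0\leftarrow M\to X_1$ and $X_1\leftarrow N\to X_2$ be Poincar\'e spans over a presymplectic stack $S$, and let $P=M\times_{X_1}N$ be the pullback in $\cC_S$. Then $X_0\leftarrow P\to X_2$ is Poincar\'e.
\end{prop}

\begin{proof}
Fix a field-valued point of $P$, and write $\beta_M,\beta_N,\beta_P$ for the pairings of the three spans. Base change gives $H_{P/M}=H_{N/X_1}$ and $H_{P/N}=H_{M/X_1}$. Consider the diagram
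\[
\xymatrix{
H_{P/M}\ar[r]^{i}\ar[d]_{\beta_N}&H_{P/X_0}\ar[r]^{p}\ar[d]_{\beta_P}&H_{M/X_0}\ar[d]_{\beta_M}\\
H_{N/X_2}^\vee\ar[r]^{i'}&H_{P/X_2}^\vee\ar[r]^{p'}&H_{P/N}^\vee ,
}
\]
whose rows come from the exact triangles of $P\to M\to X_0$ and $P\to N\to X_2$. The left square commutes by Lemma \ref{lem:natural}(b), applied to the two morphisms of isotropic spans
\[
(X_1\leftarrow N\to X_2)\ \longleftarrow\ (M\leftarrow P\to X_2)\ \longrightarrow\ (X_0\leftarrow P\to X_2).
\]
Indeed, both ways around that square give the pairing of the middle span. The right square commutes for the same reason, using
\[
(X_0\leftarrow M\to X_1)\ \longleftarrow\ (X_0\leftarrow P\to N)\ \longrightarrow\ (X_0\leftarrow P\to X_2).
\]

By hypothesis $\beta_N$ and $\beta_M$ are bijective. A dimension count makes it unnecessary to compare the connecting maps. The map $\beta_N$ embeds $\ker i$ in $\ker i'$, and $\beta_M$ embeds $\im p$ in $\im p'$. Hence
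\[
\dim\ker i\ \le\ \dim\ker i'\ =\ \dim\coker p'\ \le\ \dim\coker p\ =\ \dim\ker i,
\]
where the equalities come from the two long exact sequences. So both embeddings are bijective. It follows that $\beta_P$ maps $\im i$ bijectively onto $\im i'$, and induces a bijection between the quotients $\im p$ and $\im p'$. Thus $\beta_P$ is bijective.
\end{proof}

\section{The $2$-category of Lagrangians}\label{sec:cat}

\subsection{A $2$-category of spans}\

This subsection is standard category theory (compare \cite{Be,H}). We include the argument because, at the level of bicategories, it is short.

For an $\infty$-category $\cD$ with pullbacks, let $\Corr(\cD)$ be the ordinary category with the same objects whose morphisms from $x$ to $y$ are the equivalence classes of spans $x\leftarrow u\to y$. Composition is by pullback, and it is associative and unital by the pasting law. This construction preserves finite products and is functorial for pullback-preserving functors.

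An equivalence $f:x\to y$ has a \emph{graph} $x\xleftarrow{\mathrm{id}}x\xrightarrow{f}y$. This is an isomorphism in $\Corr(\cD)$ that depends only on the homotopy class of $f$. Taking graphs respects composition and functors. If $F\simeq G$ is a natural equivalence of pullback-preserving functors, the graphs of its components form a natural isomorphism $\Corr(F)\cong\Corr(G)$. Indeed, for a span $x\leftarrow u\to y$, both composites in the naturality square are represented by $Fx\leftarrow Fu\to Gy$.

\begin{prop}\label{prop:span}
Let $\cC$ be an $\infty$-category with finite limits, and put $\cC(X,Y)=\cC_{/X\times Y}$. There is a bicategory $\Span(\cC)$ with the objects of $\cC$ and with morphism categories $\Corr(\cC(X,Y))$. Its identity $1$-morphisms are the diagonals $I_X=(X\leftarrow X\to X)$, and its composition is induced by
\begin{equation}\label{eq:comp}
\cC(X,Y)\times\cC(Y,Z)\longrightarrow\cC(X,Z),\qquad (M,N)\longmapsto M\times_YN .
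\end{equation}
Its associators and unitors, and their inverses, are graphs of equivalences.
\end{prop}

\begin{proof}
Pullbacks in $\cC(X,Y)$ are computed in $\cC$ and limits commute, so \eqref{eq:comp} preserves pullbacks. It therefore induces a functor on the categories $\Corr$; this includes the interchange law. By the remarks above, it remains to find associators and unitors for \eqref{eq:comp}, as natural equivalences whose components satisfy the pentagon and triangle axioms up to homotopy.

Regard a string $\bM$ of composable spans from $X$ to $Z$ as a zigzag diagram in $\cC$, and let $\Cone(\bM)$ be the $\infty$-category of cones on it. Restriction to the two ends is a functor $\Cone(\bM)\to\cC(X,Z)$. The universal property of pullbacks gives two facts.
\begin{itemize}
\item[(i)] Let $\bM$ end and $\bN$ begin at $Y$. Cones $A$ on $\bM$ and $B$ on $\bN$ give, functorially, a cone $A\times_YB$ on the concatenated string. It is terminal if $A$ and $B$ are.
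\item[(ii)] Replacing two adjacent spans by their composite does not change $\Cone(\bM)$, up to a canonical equivalence over $\cC(X,Z)$. Neither does inserting an identity span, which merely repeats a projection.
\end{itemize}
By (i), every bracketed composite of $\bM$, with its projections, is a terminal cone on $\bM$. Define the associator as the essentially unique morphism between the two terminal cones given by the bracketings of three spans. By (ii), a span $M$ from $X$ to $Y$ is itself a terminal cone on $(I_X,M)$ and on $(M,I_Y)$, and this defines the unitors in the same way. These equivalences are natural, because limits in functor categories are pointwise and we may carry out the construction there for the universal string.

The five vertices of the pentagon are terminal cones on a string $\bM$ of four spans, and each edge comes from a morphism in $\Cone(\bM)$. For the two whiskered associators this follows from (i). The other three edges are associators of strings obtained from $\bM$ by composing two neighbors, so for them it follows from (ii). Any two parallel morphisms into a terminal object are homotopic, so the pentagon commutes. Likewise, the vertices of the triangle are terminal cones on $(M,I_Y,N)$. Its edges are an associator and two whiskered unitors, which are morphisms of cones, so it commutes too.
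\end{proof}

\subsection{Construction of $\Lag(S)$}\

Fix an $n$-shifted symplectic stack $S$ and consider $\Span(\cC_S)$. We write $\odot$ and $*$ for vertical and horizontal composition. From now on all objects, and the apexes of all spans, are Artin stacks. A $1$-morphism from $X_0$ to $X_1$ is then an isotropic span over $S$. By Lemma \ref{lem:iso}, a $2$-morphism between two of these is the class of an isotropic span over $X_{01}$, and $\odot$ is composition of spans in $\cC_{X_{01}}$. So both $1$-morphisms and $2$-morphisms can be Poincar\'e. For $2$-morphisms this does not depend on the representative, by Lemma \ref{lem:natural}(b).

\begin{lem}\label{lem:horizontal}
A horizontal composite of Poincar\'e $2$-morphisms is Poincar\'e.
\end{lem}

\begin{proof}
We have $V*U=(V*1)\odot(1*U)$, and $\odot$ preserves Poincar\'e spans by Proposition \ref{prop:compose}. So it suffices to treat whiskering.

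Let $M_0\leftarrow U\to M_1$ be a Poincar\'e span over $X_{01}$, and let $X_1\leftarrow N\to X_2$ be a $1$-morphism. Composition with $N$ is base change along the left arrow of
\[
X_0\times X_1\longleftarrow X_0\times N\longrightarrow X_0\times X_2,
\]
followed by composition with the right arrow, the products being taken in $\cC_S$. Since $N$ is itself isotropic in $S$, Lemma \ref{lem:iso} shows that this diagram is obtained by applying $(-)^{\iso}$ to the maps
\[
X_{01}\longleftarrow X_0\times_SN\longrightarrow X_{02}
\]
over $\cA_{n-1}$. The base change
\[
M_0\times_{X_1}N\longleftarrow U\times_{X_1}N\longrightarrow M_1\times_{X_1}N
\]
is therefore an isotropic span over $X_0\times_SN$, and it is the source of two morphisms of isotropic spans. The first is the projection to $U$ over $X_{01}$. It induces equivalences on the relative tangent complexes of the legs, by base change. The second goes to $1_N*U$ over $X_{02}$ and is the identity on the three stacks. Applying Lemma \ref{lem:natural}(b) twice shows that $1_N*U$ is Poincar\'e.

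For whiskering on the other side, by a span $X_0\leftarrow M\to X_1$, use the maps $X_{12}\leftarrow M\times_SX_2\to X_{02}$ in the same way.
\end{proof}

We can now assemble the bicategory.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inside $\Span(\cC_S)$, take the Lagrangians in $S$, the Poincar\'e $1$-morphisms between them, and the Poincar\'e $2$-morphisms between those. These are closed under composition of $1$-morphisms and vertical composition by Proposition \ref{prop:compose}, and under horizontal composition by Lemma \ref{lem:horizontal}. Identity $1$-morphisms and $2$-morphisms, associators, unitors and their inverses are all spans whose legs are equivalences, so they are included by Lemma \ref{lem:natural}(a). We have thus defined a sub-bicategory $\Lag(S)$.

By Lemma \ref{lem:iso} and Proposition \ref{prop:criterion}, its $1$-morphisms from $X_0$ to $X_1$ are the Lagrangians in $X_{01}$. Apply the same two results with $X_{01}$ in place of $S$. They show that its $2$-morphisms from $N_0$ to $N_1$ are the Lagrangians in $N_{01}$, up to equivalence in $\cC_{N_{01}}$. By Corollary \ref{cor:lagrangeo}, this relation is Lagrangeomorphism.
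\end{proof}

\begin{rem}
The compositions are those of \cite[Definition 4.3]{AB}, including their Lagrangian structures. Write $h_Y$ for the isotropic structure of an object $Y$ of $\cC_S$. The Lagrangian structure of a $1$-morphism $M$ is the homotopy $h_{X_0}\simeq h_M\simeq h_{X_1}$. The square defining $P=M\times_{X_1}N$ commutes in $\cC_S$, so on $P$ the homotopy $h_M\simeq h_P\simeq h_N$ agrees with $h_M\simeq h_{X_1}\simeq h_N$. Hence the structure on $P$ is the concatenation of those on $M$ and $N$, as in \cite[Remark 2.16]{AB}. The same holds for $\odot$, with $X_{01}$ in place of $S$. This description is natural in $M$ and $N$, and evaluating it on a pair of $2$-morphisms gives the concatenation of squares in \cite[Remark 2.21]{AB}.
\end{rem}

A Lagrangian in the point with its $(n+1)$-shifted symplectic structure is the same as an $n$-shifted symplectic stack \cite{Cal}. So we recover \cite[Corollary 4.12]{AB}.

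\begin{cor}
The $n$-shifted symplectic derived stacks are the objects of a bicategory $\Symp^n$. Its $1$-morphisms are the Lagrangian correspondences, and its $2$-morphisms are the Lagrangeomorphism classes of Lagrangians in their intersections.
\end{cor}

\end{document}
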